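\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22.3cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
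\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Reg}{Reg}

\title[The junction set in partial segregation models]{On the junction set in partial segregation models: analyticity and optimal regularity of the interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary of energy minimizing configurations of $d$ nonnegative densities, at most $k-1$ of which may be positive at the same point. These are the limits of competition-diffusion systems with $k$-wise interactions. For $d=k\ge 3$, in every dimension, we prove that a relatively open and dense part of the junction set is a real analytic manifold of codimension two, along which blow-ups are unique. For all $d\ge k\ge 3$ we describe the configuration near every triple junction of least frequency: the junction is real analytic, three interfaces meet along it at $120^\circ$, and they are of class $C^{1,1/2}$ up to it. An explicit minimizer shows that the exponent $1/2$ is optimal.
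\end{abstract}

\maketitle

\section{Introduction}

Densities which diffuse in the same region and compete strongly arrange themselves in a pattern, whose cells are separated by a free boundary. If the competition acts on pairs, only one density survives at each point, and much is known about the resulting partition. If it acts on triples, or on larger groups, the densities can still overlap, and one speaks of \emph{partial segregation}. In this paper we describe the free boundary in the second regime, at the places where three or more interfaces come together.

The basic model is the system
\[
\Delta u_i=\beta u_i\prod_{j\neq i}u_j^2,\qquad u_i>0\quad\text{in }\Omega\subset\R^N,\qquad i=1,2,3.
\]
Soave and Terracini \cite{ST1} proved that its minimal solutions with fixed traces converge, as $\beta\to+\infty$ and up to a subsequence, to a minimizer of the Dirichlet energy under the constraint $u_1u_2u_3\equiv0$. They also asked for a description of the free boundary. In \cite{ST2} they showed that minimizers are $C^{0,3/4}$, and that the free boundary consists of smooth hypersurfaces outside a set of dimension at most $N-2$. Interactions of higher order were then studied by Giaretto \cite{Gi} and by Giaretto and Soave \cite{GiSo}.

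In these results all the junctions belong to the exceptional set, for which only a dimension bound is obtained when $N\ge3$. Junctions, however, cannot be removed by a perturbation, and they are the only points where a minimizer may fail to be Lipschitz continuous. We consider the following questions:
\begin{itemize}
\item[($i$)] is the blow-up at a junction unique?
\item[($ii$)] Do the junctions form a manifold, and how smooth is it?
\item[($iii$)] How regular are the interfaces up to the junction?
\end{itemize}

\subsection{Main results}
Let $N\ge2$ and $d\ge k\ge3$, let $\Omega\subset\R^N$ be a domain, and let
\[
\Sigma_{d,k}:=\{p\in[0,\infty)^d:\ \text{at most $k-1$ coordinates of $p$ are positive}\}.
\]
A \emph{minimizer} is a map $\uu\in H^1_{\loc}(\Omega,\Sigma_{d,k})$ which minimizes $\int|\nabla\uu|^2$ with respect to compactly supported variations with values in $\Sigma_{d,k}$. Minimizers are continuous, and they are exactly the limits of minimal solutions of the corresponding competition systems, in the sense of \cite[Theorem 2.4]{GiSo}. The \emph{free boundary} is $\Omega\cap\bigcup_i\pa\{u_i>0\}$. We define the \emph{order} of a point and the \emph{junction set} by
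\[
m(x):=k-\#\{i:u_i(x)>0\},\qquad J=J(\uu):=\{x\in\Omega:m(x)\ge3\}.
\]
When $d=k$, the order is the number of components vanishing at $x$.

The components which are positive at $x_0$ are harmonic near $x_0$. The other ones form the \emph{reduced map} $\hat\uu$, which near $x_0$ is a minimizer with values in $\Sigma_{d-k+m,m}$, where $m=m(x_0)$. The \emph{frequency} of $x_0\in J$ is
\[
\nu(x_0):=\lim_{\rho\to0^+}\frac{\rho\int_{B_\rho(x_0)}|\nabla\hat\uu|^2}{\int_{\pa B_\rho(x_0)}|\hat\uu|^2},
\]
with $\nu(x_0)=+\infty$ if $\hat\uu\equiv0$ near $x_0$. Our first result deals with junctions of any order and any frequency.

\begin{theorem}[Structure of the junction set]\label{thm: structure}
Let $d=k\ge3$, and let $\uu$ be a minimizer with $J\neq\Omega$. Let $\Reg$ be the set of points of $J$ near which $m$ and $\nu$ are constant on $J$. Then:
\begin{itemize}
\item[($i$)] $\Reg$ is relatively open and dense in $J$, and $\Reg=J$ if $N=2$.
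\item[($ii$)] $\Reg$ is a real analytic submanifold of dimension $N-2$.
\item[($iii$)] If $x_0\in\Reg$, then $\rho^{-\nu(x_0)}\hat\uu(x_0+\rho\,\cdot)$ converges locally uniformly, as $\rho\to0^+$, to a non-zero homogeneous map of two variables. Near $x_0$, the free boundary consists of $J$ and of finitely many analytic hypersurfaces with common boundary $J$, whose normals are H\"older continuous up to $J$.
\end{itemize}
\end{theorem}

The simplest junction is the map $\YY:\CC\to\Sigma_{3,3}$ given by
\[
Y_1(re^{i\theta})=\begin{cases}r^{3/4}\sin\frac{3\theta}4&\text{if }0\le\theta\le\frac{4\pi}3,\\ 0&\text{if }\frac{4\pi}3\le\theta\le2\pi,\end{cases}\qquad Y_2(z)=Y_1(e^{-2\pi i/3}z),\qquad Y_3(z)=Y_1(e^{-4\pi i/3}z).
\]
It was shown to be minimizing in \cite{ST2}, and it is a homeomorphism onto $\Sigma_{3,3}$. Its frequency $3/4$ is the least possible at a point of order $3$ (see \cite{ST2} and Lemma \ref{lem: Y}). At \emph{every} point of this kind we obtain a complete picture, for any number of components.

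\begin{theorem}[Triple junctions]\label{thm: triple}
Let $d\ge k\ge3$. There exists $\delta=\delta(N,d,k)>0$ with the following property. If $\uu$ is a minimizer, $m(x_0)=3$ and $\nu(x_0)<3/4+\delta$, then in a neighborhood of $x_0$, up to a relabelling,
\[
\uu=(\YY\circ g,\ h_4,\dots,h_k,\ 0,\dots,0),
\]
where the $h_i$ are positive harmonic functions and $g$ is a submersion of class $C^{1,1/2}$ with values in $\CC$. In this neighborhood:
\begin{itemize}
\item[($i$)] $J=\{g=0\}$ is a real analytic submanifold of dimension $N-2$, on which $\nu\equiv3/4$;
\item[($ii$)] the free boundary is the union of three $C^{1,1/2}$ hypersurfaces with boundary $J$, which meet along $J$ at angles of $120^\circ$.
\end{itemize}
\end{theorem}

In particular, no point of order $3$ has frequency in $(3/4,3/4+\delta)$. For the problem of \cite{ST1,ST2}, this means that the points where the optimal H\"older exponent is attained form an analytic manifold. The interfaces are analytic away from that manifold, and one might expect them to be smooth up to it. This is false.

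\begin{proposition}[Optimality]\label{prop: sharp}
For small $\eps>0$, the map $\YY\big((z^{3/4}+\eps\bar z^{5/4})^{4/3}\big)$ is a minimizer in the unit disc. One of its interfaces is not $C^{1,\alpha}$ up to the origin, for any $\alpha>1/2$.
\end{proposition}

Adding dummy variables gives an example in every dimension.

\begin{remark}
In general $\Reg\ne J$. Indeed, $\YY\circ F$ is a minimizer for every holomorphic function $F$ on $\CC^n$ (Remark \ref{rem: hol}). Hence $J$ can be a singular complex hypersurface, and every positive integer multiple of $3/4$ is the frequency of a regular junction. We do not estimate the size of the relatively closed, nowhere dense set $J\setminus\Reg$, and we do not know whether it is always $\cH^{N-2}$-negligible.
\end{remark}

The proofs have three steps. First, a topological argument shows that junctions cannot appear out of nothing in a limit. Consequently, where the frequency is almost constant on $J$, the minimizer is close to a map of two variables at all points and scales. Second, we turn this qualitative information into a power decay, by means of a Liouville-type theorem for the linearized problem. For $\YY$, the infinitesimal translations behave like $|z|^{-1/4}$ and have infinite energy, so this problem cannot be posed in the energy space. We work instead with pointwise bounds, and compare the excess at one scale with its supremum over all nearby centers and all smaller or comparable scales. Third, we straighten the junction with a hodograph transform. The same Liouville-type theorem gives a Schauder estimate for the transformed system, and analyticity follows from this estimate alone. This matters because, for large frequencies, the linearized problem is overdetermined.

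\subsection{Two-by-two interactions and related problems}
For $k=2$ the target is a tree, and the regularity of the free boundary up to codimension two is proved in \cite{CL,GrSc,TT}. Ognibene and Velichkov \cite{OV} proved $C^{1,\alpha}$ regularity near the triple junctions of that problem, which have frequency $3/2$; see \cite{Tj} for tetrahedral points. These are counterparts of Taylor's theorem on soap films \cite{Ta}. Soap films are analytic up to their triple edges by \cite{KNS}, in contrast with Proposition \ref{prop: sharp}.

The closest precedent of Theorem \ref{thm: structure} is due to Krummel \cite{Kr}. Building on \cite{KW}, he proved that the branch set of a two-valued harmonic function is analytic on the open dense set where the frequency is locally constant. The form of our statement and the use of a hodograph transform are modeled on his work. In our problem the curvature of the target is not bounded from above, and the monodromy around a junction is in general not a change of sign.

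The space $\Sigma_{3,3}$ is a flat cone of angle $3\pi/2$. Harmonic maps from surfaces into targets with such cone points are studied in \cite{GR}. Maps into positively curved cones also arise in Ericksen's model of liquid crystals \cite{HL}. There, Alper, Hardt and Lin \cite{AHL} combined the frequency with a topological obstruction to show that line defects are H\"older curves, and our first step follows the same principle. Lemma \ref{lem: loop} extends to all $k$ the role played by the topological dimension reduction of \cite{ST2}. Linearization at a cylindrical blow-up and Schauder estimates by scaling go back to Simon \cite{Si93,Si97}. The idea of deducing analyticity from the dependence on a translation parameter is taken from \cite{An,KRS}.

\subsection*{Structure of the paper}
Section \ref{sec: top} contains the topological argument and the study of homogeneous minimizers. The Liouville-type theorem is proved in Section \ref{sec: liou}, and used in Section \ref{sec: uniq} to obtain the uniqueness of blow-ups. Sections \ref{sec: structure}, \ref{sec: triple} and \ref{sec: sharp} contain the proofs of Theorem \ref{thm: structure}, Theorem \ref{thm: triple} and Proposition \ref{prop: sharp}.

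\subsection*{Basic notation}
\begin{itemize}
\item $B_\rho(x)$ is the open ball and $S_\rho(x)$ its boundary. The center is omitted when it is $0$.
\item We write $x=(z,y)\in\R^2\times\R^{N-2}$, $z=re^{i\theta}$, and $P:=\{z=0\}$.
\item $Z=Z(\uu):=\{\uu=0\}$. Notice that $Z\subset J$, with equality if $k=3$.
\item We set
\[
H(\uu,x,\rho):=\frac1{\rho^{N-1}}\int_{S_\rho(x)}|\uu|^2,\qquad \cN(\uu,x,\rho):=\frac{\int_{B_\rho(x)}|\nabla\uu|^2}{\rho^{N-2}H(\uu,x,\rho)},\qquad \uu_{x,\rho}:=\frac{\uu(x+\rho\,\cdot)}{H(\uu,x,\rho)^{1/2}}.
\]
\item A map $\vv$ is \emph{normalized} if $\vv(0)=0$ and $H(\vv,0,1)=1$.
\item Homogeneous maps are always non-zero and of positive degree. Such a map is \emph{planar} if it is invariant along a subspace of dimension $N-2$.
\end{itemize}

\section{Homogeneous minimizers and the topology of the target}\label{sec: top}

\subsection{Known results}
The next statement collects results of \cite{ST1,ST2} for $d=k=3$, and of \cite[Theorem 1.2]{Gi} and \cite[Theorems 1.7 and 2.4, Sections 3 and 4]{GiSo} in general.

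\begin{proposition}\label{prop: known}
Let $\uu\not\equiv0$ be a minimizer in a domain $\Omega$.
\begin{itemize}
\item[($i$)] The components of $\uu$ are continuous and subharmonic.
\item[($ii$)] $H>0$, $\frac{d}{d\rho}\log H=2\cN/\rho$, and $\cN(\uu,x,\cdot)$ is non-decreasing. It is identically equal to $a$ if and only if $\uu$ is $a$-homogeneous with respect to $x$.
\item[($iii$)] A sequence of minimizers which is bounded in $H^1_{\loc}$ has a subsequence converging to a minimizer, locally uniformly and strongly in $H^1_{\loc}$.
\item[($iv$)] Let $d=k$. If $J=\Omega$, each component is either positive or identically zero. Otherwise $\dim_{\cH}J\le N-2$, and $J$ is locally finite when $N=2$.
\end{itemize}
\end{proposition}

We use freely the standard consequences of ($ii$) and ($iii$), see \cite{Wh}. The number $\cN(\uu,x,0^+)$ is upper semicontinuous in $(\uu,x)$. Blow-ups at $x\in Z$ are homogeneous minimizers of degree $\cN(\uu,x,0^+)$. If $\vv$ is an $a$-homogeneous minimizer, then $\cN(\vv,x,0^+)\le a$, with equality exactly on the largest subspace along which $\vv$ is invariant, called the \emph{spine}. A blow-up of $\vv$ at a zero outside the spine has a spine of larger dimension. Finally, by Almgren's stratification,
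\begin{equation}\label{strat}
\text{$\cH^{N-2}$-almost every point of $Z$ has a planar blow-up.}
\end{equation}

Comparison with harmonic replacements gives three further properties.
\begin{itemize}
\item[(m1)] Each $u_i$ is harmonic in $\{u_i>0\}$.
\item[(m2)] If at most $k-1$ components are non-trivial in a ball, they are harmonic there.
\item[(m3)] If, in a ball, $k-2$ components are positive and all the others except $u_i,u_j$ vanish identically, then $u_i-u_j$ is harmonic there.
\end{itemize}

\subsection{Persistence of junctions}
Let $\Sigma^\circ=\Sigma^\circ_{d,k}$ be the relatively open set of points of $\Sigma_{d,k}$ with at least $k-2$ positive coordinates, so that $\Omega\setminus J=\uu^{-1}(\Sigma^\circ)$. It is the disjoint union of \emph{facets}, on which a given set of exactly $k-1$ coordinates is positive, and of \emph{walls}, defined in the same way with $k-2$.

Let $t(p)$ be the $(k-2)$-th largest coordinate of $p$. The linear homotopy from $p$ to $(\min\{p_i/t(p),1\})_i$ retracts $\Sigma^\circ$ onto the incidence graph of facets and walls. Therefore the universal cover of $\Sigma^\circ$ consists of copies of facets and walls, whose incidence graph is a locally finite tree. Moreover, for $m\ge3$ the inclusion
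\begin{equation}\label{incl}
(0,\infty)^{k-m}\times\Sigma^\circ_{d-k+m,m}\subset\Sigma^\circ_{d,k}
\end{equation}
corresponds to the inclusion of a subgraph, so it is injective on fundamental groups.

We call a loop in $\Omega\setminus J$ \emph{essential} if its image under $\uu$ is not contractible in $\Sigma^\circ$. An essential loop remains essential for all maps uniformly close to $\uu$.

\begin{lemma}\label{lem: loop}
Let $\uu$ be a minimizer and $x_0\in J$. Suppose that
\[
\text{either\quad (A) $d=k$ and $J\ne\Omega$,\qquad or\quad (B) $k=3$ and $\nu(x_0)<1$.}
\]
Then every ball $B\subset\Omega$ centered at $x_0$ contains an essential loop.
\end{lemma}

\begin{proof}
Suppose not. The absence of essential loops is inherited by blow-ups and, thanks to \eqref{incl}, by reduced maps. Blowing up the reduced map at $x_0$, we find a homogeneous minimizer $\vv$ without essential loops. If $\vv$ has a junction outside its spine, we repeat the operation there. At each step either $k$ decreases, or $k$ is unchanged and the dimension of the spine increases. Thus we may assume that $J(\vv)$ is the spine, of codimension $n$. We have $n\ge2$. In case (A) this follows from Proposition \ref{prop: known}-($iv$), which also ensures that all the reduced maps are non-zero. In case (B) the degree $a$ of $\vv$ is less than $1$, while $n=1$ would give $a=1$ by (m1).

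We regard $\vv$ as a map $\Sp^{n-1}\to\Sigma^\circ$, and lift it to the universal cover. Where it is positive, each component solves $-\Delta_{\Sp^{n-1}}v_i=a(a+n-2)v_i$. Hence
\begin{equation}\label{not pos}
\text{no component is positive on the whole sphere.}
\end{equation}
In particular, the image of the lift is not contained in a wall. Being compact and connected, it meets a finite and non-empty family of facets. Choose a wall as the root of the tree, and let $F$ be a facet in this family at maximal distance from the root. Let $w$ be the wall of $F$ nearest to the root, and let $D\subset\Sp^{n-1}$ be the preimage of $F$, an open set.

We claim that $\pa D$ is mapped into $w$. Suppose that $x\in\pa D$ is mapped into another wall $w'$ of $F$. The other facets adjacent to $w'$ are farther from the root, so a neighborhood of $x$ is mapped into $F\cup w'$. By (m2), the component which is positive on $F$ and zero on $w'$ is harmonic near $x$. It is nonnegative, vanishes at $x$, and is positive on $D$. This contradicts the strong maximum principle, and proves the claim.

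Let $v_j$ be the component which is positive on $F$ and zero on $w$. Since $k\ge3$, there is also a component $v_l$ which is positive on $F\cup w$. The quotient $Q=v_j/v_l$ is continuous on $\overline D$, positive in $D$ and zero on $\pa D$, and it solves $\dv(v_l^2\nabla Q)=0$ in $D$. It is therefore constant on a connected component of $D$ where it attains its maximum. This component has empty boundary, so it is the whole sphere, in contradiction with \eqref{not pos}.
\end{proof}

\begin{corollary}\label{cor: persist}
In the setting of Lemma \ref{lem: loop}, $\cH^{N-2}(J(\uu)\cap B)>0$. Moreover, if minimizers $\uu_n$ converge to $\uu$ locally uniformly in $B$, then $\cH^{N-2}(J(\uu_n)\cap B)>0$ for large $n$.
\end{corollary}

\begin{proof}
It suffices to prove the second assertion. Take a smooth essential loop for $\uu$, and a Lipschitz map $f$ from the closed unit disc into $B$ which spans it. For large $n$ the loop is essential for $\uu_n$, and so are its small translates. Hence all the small translates of the disc meet $J(\uu_n)$. This means that the Lipschitz map $(x,\zeta)\mapsto x-f(\zeta)$, for $x\in J(\uu_n)\cap B$ and $|\zeta|\le1$, covers a neighborhood of $0$ in $\R^N$. That is impossible if $\cH^{N-2}(J(\uu_n)\cap B)=0$.
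\end{proof}

The next lemma is contained in \cite{ST2} for $d=3$.

\begin{lemma}\label{lem: Y}
A homogeneous minimizer $\vv:\R^N\to\Sigma_{d,3}$ has degree $a\ge3/4$. If $a=3/4$, then $\vv=(c\YY(z),0,\dots,0)$ with $c>0$, up to an orthogonal transformation and a relabelling.
\end{lemma}

\begin{proof}
Suppose first that $\vv$ is planar. By (m2) and the maximum principle, at least three components are non-trivial. By (m1), each of them is positive on an arc of length $\pi/a$ of the unit circle. No point lies in three arcs, so $3\pi/a\le4\pi$. In case of equality there are exactly three arcs, their complements tile the circle, and (m3) at the endpoints shows that the three amplitudes are equal.

Let now $\vv$ be arbitrary, with $a\le3/4$. By Corollary \ref{cor: persist}, \eqref{strat} and the planar case, the frequency of $\vv$ is at least $3/4$ on a set of positive $\cH^{N-2}$ measure. Thus $a=3/4$ and this set lies in the spine, so that $\vv$ is planar.
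\end{proof}

\subsection{Cylinders}
In this subsection $d=k$. Then $\Sigma^\circ$ is a flat analytic manifold of dimension $k-1$, with charts
\[
p\mapsto\big(p_i-p_j,\ (p_l)_{l\ne i,j}\big)\qquad\text{on }\{p\in\Sigma_{k,k}:p_l>0\text{ for all }l\neq i,j\}.
\]
The transition maps are signed permutations of the coordinates. These form a group of order
\[
q:=2^{k-1}(k-1)!.
\]
By (m1) and (m3), a minimizer is harmonic in these charts on $\Omega\setminus J$.

A \emph{cylinder} of degree $a>0$ is a map which, after an orthogonal change of variables, has the form
\[
U(z,y)=r^a\varphi(\theta),\qquad\varphi:\Sp^1\to\Sigma^\circ,\qquad\varphi''+a^2\varphi=0\ \text{ in the charts}.
\]
Its zero set is the \emph{axis} $P_U$. A cylinder need not be minimizing. Every planar minimizer is a cylinder, since a junction outside the axis would contradict Proposition \ref{prop: known}-($iv$). By analytic continuation, two cylinders which agree on an open set coincide.

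Let $U$ be a cylinder with axis $P$. We denote by $E=\varphi^*T\Sigma^\circ$ the associated flat Euclidean bundle over $\Sp^1$, and also its pull-back to $\R^N\setminus P$. If $\vv$ is uniformly close to $U$ on a compact subset of $\R^N\setminus P$, then $\vv-U$, computed in the charts, is a section of $E$. Its length is comparable to the distance in $\R^k$, and it is harmonic if $\vv$ is. Sums and differences of maps close to $U$ are always understood in this sense.

\begin{lemma}\label{lem: cyl}
Let $U=r^a\varphi(\theta)$ be a cylinder.
\begin{itemize}
\item[($i$)] $\pa_{z_1}U$ and $\pa_{z_2}U$ are linearly independent at every point outside $P$.
\item[($ii$)] $\varphi$ meets the walls transversally, and $a>1/2$.
\item[($iii$)] The eigenvalues of $-\pa_\theta^2$ on $E$ have the form $\mu^2$ with $q\mu\in\mathbb Z$. In particular $qa\in\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
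Continuing a chart along $\theta\in\R$, we have $\varphi=\alpha_1\cos a\theta+\alpha_2\sin a\theta$. Since $\varphi$ never vanishes, the vectors $\alpha_1,\alpha_2$ are independent, which gives ($i$). In the same way, sections of $E$ become $2\pi q$-periodic functions, which gives ($iii$).

If $\varphi$ were tangent to a wall, by the differential equation it would stay in that wall. Some component would then be a positive periodic solution of $\varphi_l''+a^2\varphi_l=0$, which is impossible. Finally, a non-trivial component $\varphi_i$ is positive on an arc of length $\pi/a$. At the end of this arc $\varphi$ crosses a wall, after which $\varphi_i$ vanishes on an interval. Hence $\pi/a<2\pi$.
\end{proof}

Let $\mathcal C_a$ be the set of cylinders of degree $a$. Those close to $U$ can be written uniquely as
\begin{equation}\label{param}
(U+r^a\omega)\circ R_B,\qquad R_B:=\exp\begin{pmatrix}0&B\\-B^T&0\end{pmatrix},
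\end{equation}
where $B$ is a small $2\times(N-2)$ matrix and $\omega$ is a small section of $E$ with $\omega''+a^2\omega=0$. Thus $\mathcal C_a$ is a finite dimensional manifold. If we also allow translations by $(e,0)$, $e\in\R^2$, the infinitesimal deformations of $U$ are
\begin{equation}\label{tangent}
(e+By)\cdot\nabla_zU+r^a\omega(\theta),\qquad\omega''+a^2\omega=0.
\end{equation}
By Lemma \ref{lem: cyl}-($i$) and analyticity, such a section vanishes on an open set only if $e$, $B$ and $\omega$ are zero.

\section{A Liouville-type theorem}\label{sec: liou}

Let $d=k$, let $U=r^a\varphi(\theta)$ be a cylinder, and set $\sigma:=1/(2q)$. By Lemma \ref{lem: cyl}, $\sigma<\min\{1/2,\,2a-1\}$.

\begin{theorem}\label{thm: liou}
Let $W$ be a harmonic section of $E$ over $\R^N\setminus P$. Suppose that there exist $C>0$ and $b:\R^{N-2}\to\R^2$ such that
\begin{equation}\label{growth}
|b(y)|\le C(1+|y|)^{1+\sigma},\qquad|W(x)+b(y)\cdot\nabla_zU(z)|\le Cr^a\big(r^{-\sigma}+|x|^\sigma\big)
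\end{equation}
for all $x=(z,y)\notin P$. Then $W$ has the form \eqref{tangent}.
\end{theorem}

\begin{proof}
Multiplying the second inequality by $r^{1-a}$ and letting $r\to0$, we see that $b$ is continuous. Since the sections \eqref{tangent} form a finite dimensional space, it is enough to prove the theorem for the mollifications of $W$ in the variable $y$. We may therefore assume that $b$ is smooth, and that all the $y$-derivatives of $(W,b)$ satisfy \eqref{growth}.

Write $\pa_{z_i}U=r^{a-1}\tau_i(\theta)$, so that $-\tau_i''=(a-1)^2\tau_i$. Choose an $L^2$-orthonormal basis of eigensections of $-\pa_\theta^2$, whose first two elements span the same space as $\tau_1,\tau_2$. Let $g(r,y)$ be the coefficient of $W$ along an element of the basis, with eigenvalue $\mu^2$, $\mu\ge0$. Then
\[
g_{rr}+\frac{g_r}r+\Delta_yg=\frac{\mu^2}{r^2}\,g\qquad\text{for }r>0.
\]
In the rest of the proof, $\nabla$ and $\dv$ refer to the variables $(r,y)$.

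\emph{Case 1) The first two elements.} Set $h=r^{1-a}g$ and $p=2a-1$. Then $\dv(r^p\nabla h)=0$, and $h=h_0(y)+O(r^{1-\sigma})$ on bounded sets, with $h_0$ smooth. The interior gradient estimate, applied to $h-h_0(y)$ in the ball of center $(r,y)$ and radius $r/2$, gives $|\nabla h|=O(r^{-\sigma})$.

\emph{Case 2) The other elements.} Set $h=g$ and $p=1$. Then $\dv(r\nabla h)=\mu^2h/r$, and
\begin{equation}\label{case2}
|h|\le Cr^a(r^{-\sigma}+|x|^\sigma).
\end{equation}
Thus $|\nabla h|=O(r^{a-1-\sigma})$ on bounded sets.

In both cases $h\dv(r^p\nabla h)\ge0$, the function $h$ is locally bounded with polynomial growth, and $r^ph_r\to0$ locally uniformly as $r\to0$. We integrate by parts on $\{r>\eps\}$ with a cut-off function, and let $\eps\to0$. Denoting by $B_R^+$ the half-balls in the variables $(r,y)$, we obtain
\[
\int_{B_R^+}r^p|\nabla h|^2\le\frac C{R^2}\int_{B_{2R}^+}r^ph^2.
\]
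The same holds for all the $y$-derivatives of $h$. Iterating and letting $R\to\infty$, we find $\nabla_y^jh\equiv0$ for large $j$. So $h$ is a polynomial in $y$. By \eqref{growth}, it is affine in $y$ in Case 1, and independent of $y$ in Case 2.

In Case 1 it follows that $r^ph_r$ does not depend on $r$. Hence it vanishes, and $h=h_0(y)$ is affine. In Case 2, $h$ is a combination of $r^{\mu}$ and $r^{-\mu}$, or of $1$ and $\log r$ if $\mu=0$. By \eqref{case2}, either $h\equiv0$, or $h=cr^\mu$ with $|\mu-a|\le\sigma$. In the latter case $\mu=a$, by Lemma \ref{lem: cyl}-($iii$).
\end{proof}

\section{Uniqueness of blow-ups}\label{sec: uniq}

\begin{definition}
Let $a,\eps>0$. A minimizer $\uu\not\equiv0$ is \emph{$(a,\eps)$-pinched} in a ball $B$ if $J\cap B=Z\cap B$ and
\[
a\le\cN(\uu,x,\rho)\le a+\eps\qquad\text{whenever $x\in Z$ and $\overline{B_\rho(x)}\subset B$}.
\]
\end{definition}

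This notion is invariant under scaling. Since $\cN$ is monotone in $\rho$ and continuous in $x$, for $x_0\in Z$ we have:
\begin{equation}\label{get pinched}
\begin{gathered}
\text{if $J=Z$ and $\nu\ge a$ on $Z$ near $x_0$, and $\nu(x_0)<a+\eps$,}\\
\text{then $\uu$ is $(a,\eps)$-pinched in a ball centered at $x_0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem: compact}
Suppose that $d=k$, or that $k=3$ and $a=3/4$. Let $\vv_n$ be normalized and $(a,1/n)$-pinched in $B_n$. Then, up to a subsequence, $\vv_n$ converges locally uniformly to a normalized planar minimizer $U$ of degree $a$. Moreover, every zero of $U$ is a limit of zeros of $\vv_n$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: known}, a subsequence converges to a normalized $a$-homogeneous minimizer $U$. By Corollary \ref{cor: persist}, every point of $J(U)$ is a limit of points of $J(\vv_n)$. These are zeros of $\vv_n$, with frequency at least $a$. By upper semicontinuity, $J(U)$ is contained in the spine of $U$. Since $\cH^{N-2}(J(U))>0$, the spine has dimension at least $N-2$.
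\end{proof}

In the rest of this section $d=k$ and $a$ is fixed. Let $\cK\subset\mathcal C_a$ be the set of normalized minimizing cylinders, which is compact by Proposition \ref{prop: known}. We assume $\cK\ne\emptyset$; otherwise, by Lemma \ref{lem: compact}, the statements below are vacuous. Fix a compact, $O(N)$-invariant neighborhood $\cK'$ of $\cK$ in $\mathcal C_a$. Fix also a Riemannian distance $\dd$ on $\mathcal C_a\simeq(0,\infty)\times\{H(\cdot,0,1)=1\}$, invariant under $O(N)$ and under multiplication by positive constants, for which $P_U$ and $\log H(U,0,1)$ are Lipschitz functions of $U$.

For $x\in Z$ we define the \emph{excess}
\[
\ee(x,\rho)=\ee(\uu,x,\rho):=\min_{U\in\cK'}\|\uu_{x,\rho}-U\|_{L^\infty(A_U,\R^k)},\qquad A_U:=\overline{B_1}\cap\big\{\dist(\cdot,P_U)\ge\tfrac1{20}\big\}.
\]
We choose $U$ attaining the minimum, and set $U^{x,\rho}:=\rho^{-a}H(\uu,x,\rho)^{1/2}U$ and $P^{x,\rho}:=P_U$. Thus
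\begin{equation}\label{def excess}
|\uu(x+\cdot)-U^{x,\rho}|\le\ee(x,\rho)\,H(\uu,x,\rho)^{1/2}\qquad\text{on }\rho A_U.
\end{equation}

\begin{lemma}\label{lem: compare}
There exists $K_0>0$ with the following property. Let $\uu$ be $(a,1/K_0)$-pinched in $B_{K_0\rho}(x)$, and let $x,x'\in Z$, $|x-x'|\le\rho/2$, $\rho/2\le\rho'\le\rho$. Then
\[
\dd(U^{x,\rho},U^{x',\rho'})+\frac1\rho\dist(x'-x,P^{x,\rho})\le K_0\big(\ee(x,\rho)+\ee(x',\rho')\big).
\]
\end{lemma}

\begin{proof}
Otherwise, for $K_0=n$ there are normalized counterexamples $\vv_n$, with $x=0$, $\rho=1$, points $x_n'$ and radii $\rho_n'$. Let $U_n,U_n'$ be the two cylinders. By Lemma \ref{lem: compact}, we may assume that $\vv_n\to U\in\cK$, with axis $P$, and that $x_n'\to x'\in P$. Both excesses tend to $0$. Any limit of $U_n$ or $U_n'$ agrees with $U$ on an open set, so $U_n,U_n'\to U$. Write $U_n'(\cdot-x_n')=U_n'(\cdot+(e_n,0))$, where $e_n\in\R^2$ and $e_n\to0$.

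Let $O$ be a small closed ball centered at $x'+(2/5,0,\dots,0)$. The map
\[
\R^2\times\mathcal C_a\ni(e,U')\mapsto U'(\cdot+(e,0))-U\in C^0(O)
\]
is smooth near $(0,U)$, and its differential there is \eqref{tangent}, which is injective. So the map is bi-Lipschitz near $(0,U)$. For large $n$, estimate \eqref{def excess} applies on $O$ to both cylinders, and hence
\[
|e_n|+\dd(U_n,U_n')\le C\|U_n-U_n'(\cdot-x_n')\|_{L^\infty(O)}\le C\big(\ee(\vv_n,0,1)+\ee(\vv_n,x_n',\rho_n')\big).
\]
Since $\dist(x_n',P_{U_n})\le|e_n|+C\dd(U_n,U_n')$, this is a contradiction.
\end{proof}

\begin{proposition}[Improvement of the excess]\label{prop: improve}
There exists $K\ge K_0$ such that, if $x\in Z$ and $\uu$ is $(a,1/K)$-pinched in $B_{K^2\rho}(x)$, then
\[
\ee(x,\rho)\le\frac12\sup\big\{\ee(x',\rho'):\ x'\in Z\cap B_{K\rho}(x),\ 0<\rho'\le K\rho\big\}.
\]
\end{proposition}

\begin{proof}
Otherwise there are normalized maps $\vv_n$, $(a,1/n)$-pinched in $B_{n^2}$, such that $\eps_n:=\ee(\vv_n,0,1)>0$ and
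\[
\ee(\vv_n,x',\rho')\le2\eps_n\qquad\text{for all }x'\in Z(\vv_n)\cap B_n,\ \rho'\le n.
\]
Let $U_n^{x',\rho'}$ be the cylinders associated with $\vv_n$. After a rotation, $U_n:=U_n^{0,1}$ has axis $P$. As in the previous proof, we may assume that $\vv_n$ and $U_n$ converge to some $U\in\cK$, and $\eps_n\to0$. On each compact subset of $\R^N\setminus P$, for large $n$,
\[
W_n:=\frac{\vv_n-U_n}{\eps_n}
\]
is a harmonic section of the bundle $E$ of $U$.

\smallskip
\emph{Step 1) Comparison of the cylinders.} Fix $R\ge3$ and $\rho'\le2R$, and let $x'=(z',y')\in Z(\vv_n)\cap B_R$. We apply Lemma \ref{lem: compare} along a chain which goes from $(0,1)$ to $(0,2R)$, then to $(x',2R)$, and then to $(x',\rho')$. For large $n$ this gives
\begin{equation}\label{chain}
\dd(U_n^{x',\rho'},U_n)\le C\eps_n\big(\log R+|\log\rho'|\big),\qquad|z'|\le C\eps_nR\log R,
\end{equation}
with $C$ independent of $R$, $\rho'$ and $n$.

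\smallskip
\emph{Step 2) Bounds for $W_n$.} Fix $y$. By Lemma \ref{lem: compact} there are points $x_n=(z_n,y_n)\in Z(\vv_n)$ converging to $(0,y)$. We take $x_n=0$ if $y=0$. Let $x=(z,y)$ with $r=|z|>0$, and set $\ell:=\log(3+|x|)+|\log r|$. Using first \eqref{def excess} at $(x_n,2r)$, and then \eqref{chain}, we get
\[
\begin{split}
\vv_n(x)&=U_n^{x_n,2r}(x-x_n)+O(\eps_nr^a)=U_n(x-x_n)+O(\eps_n\ell r^a)\\
&=U_n(x)-z_n\cdot\nabla_zU_n(z)+O(\eps_n\ell r^a)+o(\eps_n),
\end{split}
\]
where the constants in $O(\cdot)$ do not depend on $x$. The same computation applies along any sequence of points converging in $\R^N\setminus P$. Thus $\{W_n\}$ is locally bounded there, and a subsequence converges locally uniformly to a harmonic section $W$. For each $y$, let $b(y)$ be a limit point of $z_n/\eps_n$ along this subsequence. Then $b(0)=0$, and
\[
|b(y)|\le C(3+|y|)\log(3+|y|),\qquad|W(x)+b(y)\cdot\nabla_zU(z)|\le C\ell r^a.
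\]

\smallskip
\emph{Step 3) Conclusion.} By Theorem \ref{thm: liou}, $W=(e+By)\cdot\nabla_zU+r^a\omega$. Since $b(0)=0$, we have $e=0$. With the notation of \eqref{param}, the cylinders
\[
U_n':=(U_n+\eps_nr^a\omega)\circ R_{\eps_nB}
\]
belong to $\cK'$ for large $n$, and $(U_n'-U_n)/\eps_n\to W$ locally uniformly outside $P$. Hence $\vv_n-U_n'=o(\eps_n)$ uniformly on $A_{U_n'}$, in contradiction with the definition of $\eps_n$.
\end{proof}

\begin{corollary}\label{cor: decay}
Let $\uu$ be $(a,1/K)$-pinched in a ball centered at $x_0\in Z$. There exist $\gamma\in(0,\sigma]$, $C>0$, and cylinders $U^x$ with axes $P^x$, such that for all $x,x'\in Z$ near $x_0$ and all small $\rho$
\begin{gather}
\dd(U^x,U^{x'})\le C|x-x'|^\gamma,\qquad\dist(x'-x,P^x)\le C|x-x'|^{1+\gamma},\label{holder}\\
|\rho^{-a}\uu(x+\rho\,\cdot)-U^x|\le C\rho^\gamma\qquad\text{on }\overline{B_1}\cap\big\{\dist(\cdot,P^x)\ge\tfrac1{16}\big\}.\label{rate}
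\end{gather}
Moreover $\nu(x)=a$, and $\rho^{-a}\uu(x+\rho\,\cdot)\to U^x$ locally uniformly in $\R^N$.
\end{corollary}

\begin{proof}
For $x\in Z$ near $x_0$ and small $R$, let $M(R)$ be the supremum of $\ee(x',\rho')$ over $x'\in Z\cap B_R(x)$ and $\rho'\le R$. It is bounded, uniformly in $x$, by subharmonicity and the bound on $\cN$. Proposition \ref{prop: improve} gives $M(R)\le\frac12M((K+1)R)$. Hence $\ee(x,\rho)\le C\rho^\gamma$ for some $\gamma\in(0,\sigma]$.

By Lemma \ref{lem: compare}, the cylinders $U^{x,\rho}$ stay in a compact subset of $\mathcal C_a$ and converge, as $\rho\to0$, to some $U^x$, with $\dd(U^{x,\rho},U^x)\le C\rho^\gamma$. The same lemma with $\rho=\rho'=2|x-x'|$ gives \eqref{holder}. By the definition of $U^{x,\rho}$, the ratio $H(\uu,x,\rho)/\rho^{2a}$ is bounded from above and from below. Thus $\nu(x)=a$, and \eqref{rate} follows from \eqref{def excess}. Finally, by \eqref{get pinched} and Lemma \ref{lem: compact}, every limit of $\rho^{-a}\uu(x+\rho\,\cdot)$ is a cylinder, and it equals $U^x$ by \eqref{rate}.
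\end{proof}

\section{Proof of Theorem \ref{thm: structure}}\label{sec: structure}

Let $d=k$, and let $\uu$ be as in Corollary \ref{cor: decay}. Our main task is to prove that $Z$ is analytic near $x_0$. We assume that $x_0=0$ and that $U:=U^0$ has axis $P$. Replacing $\uu$ by $\lambda^{-a}\uu(\lambda\,\cdot)$ with $\lambda$ small does not change $U$. So we may also assume that \eqref{holder} and \eqref{rate} hold for $x,x'\in Z\cap B_{20}$ and $\rho\le20$, with $C$ replaced by a number $\eps$ as small as we wish. From now on, constants depend on $U$ and $\gamma$, but not on $\eps$.

By \eqref{holder}, any two points of $Z\cap B_{20}$ satisfy $|z-z'|\le C\eps|y-y'|$. By Lemma \ref{lem: loop}, the circles around $P$ are essential for $U$. Hence, by \eqref{rate}, every disc $\{|z|<1\}\times\{y\}$ with $|y|\le10$ meets $J=Z$. Therefore, in $B_{10}$, the set $Z$ is the graph $\{z=f(y)\}$ of a $C\eps$-Lipschitz function with $f(0)=0$.

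\subsection{Function spaces}
Let $A:=\{1/2\le|z|\le2,\ |y|\le1\}$. Let $F$ be a function on $\R^N\setminus P$, or a section of a tensor bundle built from $E$. For $p=(s,y)\in(0,\infty)\times\R^{N-2}$ we set $F_p(x):=F((0,y)+sx)$, $x\in A$. Writing $\|\cdot\|$ for the norm of $C^{0,1/2}(A)$, we define
\[
[F]:=\sup_{p,p'}\frac{\|F_p-F_{p'}\|}{(s+s'+|y-y'|)^\gamma},\qquad\|F\|_{\cY}:=\sup_p\|F_p\|+[F].
\]
The corresponding Banach space $\cY$ has the following properties.
\begin{itemize}
\item[(Y1)] Products are continuous in $\cY$. Smooth functions of $\theta$ and compactly supported Lipschitz functions belong to $\cY$.
\item[(Y2)] As $s\to0$, $F_{(s,y)}$ converges to a limit $F^y$, and $\|F_{(s,y')}-F^y\|\le[F](s+|y-y'|)^\gamma$. The limit depends on $\theta$ only, because $F_{(s,y)}(z,\eta)=F_{(s|z|,y+s\eta)}(z/|z|,0)$.
\item[(Y3)] Restricting the supremum in $[F]$ to pairs with $s/2\le s'\le2s$ and $|y-y'|\le s$ gives an equivalent seminorm. To see this, double $s$ and $s'$ until they are comparable to $s+s'+|y-y'|$, and sum a geometric series.
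\item[(Y4)] Let $T$ be a diffeomorphism of $\R^N$ which preserves $z$, with $|DT|+|DT^{-1}|\le L$. Then $\|F\circ T\|_\cY\le C(L)\|F\|_\cY$. Indeed, let $T(0,y)=(0,\bar y)$. The image of $(0,y)+sA$ is covered by a bounded number of sets $(0,y')+sA$ with $|y'-\bar y|\le Cs$, so (Y2) gives $\|(F\circ T)_{(s,y)}-F^{\bar y}\|\le C[F]s^\gamma$.
\end{itemize}

Let $E^\perp\subset E$ be the orthogonal complement of $\pa_{z_1}U$ and $\pa_{z_2}U$. We consider pairs $V=(b,\xi)$, where $b$ has values in $\R^2$ and $\xi$ is a section of $E^\perp$, and we set
\[
jV:=(Db,\,D\xi,\,\xi/r),\qquad W_V:=r^{a-1}\xi-b\cdot\nabla_zU.
\]
By Lemma \ref{lem: cyl}-($i$), $V\mapsto W_V$ is a smooth bundle isomorphism outside $P$. If $jV$ is bounded, then $b$ has a Lipschitz extension across $P$, and $\xi$ tends to $0$ on $P$. We denote by $\cX$ the Banach space of pairs $V$ which vanish outside $B_1$ and satisfy $\|V\|_\cX:=\|jV\|_\cY<\infty$.

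\subsection{The hodograph transform}

\begin{lemma}\label{lem: hodo}
If $\eps$ is small, there is a pair $V=(b,\xi)$ on $B_2$, smooth outside $P$, such that
\begin{equation}\label{hodo}
\uu(z+b(z,y),y)=U(z)+r^{a-1}\xi(z,y),\qquad b(0,y)=f(y),
\end{equation}
and $|jV|+r|D^2b|\le C\eps$. Moreover, if $\eta\in C_c^\infty(B_1)$ is a fixed function equal to $1$ on $B_{1/2}$, then $\|\eta V\|_\cX\le C\eps$.
\end{lemma}

\begin{proof}
Let $\tilde A:=\{1/3\le|z|\le3,\ |y|\le1\}$. For $p=(s,y)$ with $s\le2$ and $|y|\le3$, set $\vv_p(x):=s^{-a}\uu((f(y),y)+sx)$. By \eqref{rate} with $\rho=4s$, the interior estimates for harmonic functions, and \eqref{holder},
\begin{equation}\label{boxes}
\|\vv_p-U^{(f(y),y)}\|_{C^3(\tilde A)}\le C\eps s^\gamma,\qquad\|\vv_p-\vv_{p'}\|_{C^3(\tilde A)}\le C\eps(s+s'+|y-y'|)^\gamma,
\end{equation}
and $\|\vv_p-U\|_{C^3(\tilde A)}\le C\eps$.

Let $\vv$ be close to $U$ in $C^3(\tilde A)$. By the implicit function theorem, at each point of $A$ the equation $\vv(z+b,y)=U(z)+r^{a-1}\xi$ has a unique solution $(b,\xi)$ in a fixed neighborhood of $0$. This defines a pair $\mathcal S\vv$ on $A$, with $\mathcal SU=0$ and $\|\mathcal S\vv-\mathcal S\vv'\|_{C^2(A)}\le C\|\vv-\vv'\|_{C^3(\tilde A)}$. We define
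\[
V((0,y)+sx):=(f(y),0)+s\,(\mathcal S\vv_p)(x),\qquad x\in A.
\]
If the sets corresponding to $p$ and $p'$ overlap, then $s$ and $s'$ are comparable and $|f(y)-f(y')|\le C\eps s$. By uniqueness, the two definitions agree. Now \eqref{hodo} holds by homogeneity, and $(jV)_p=j(\mathcal S\vv_p)$. All the estimates follow from \eqref{boxes} and from $V(0)=0$.
\end{proof}

The map $\Phi(z,y):=(z+b(z,y),y)$ is bi-Lipschitz, and $\uu$ is harmonic outside $Z$. Hence $\uu\circ\Phi=U+r^{a-1}\xi$ solves $\dv\big(D(\uu\circ\Phi)\,G\big)=0$ outside $P$, where $G:=\det D\Phi\,(D\Phi^TD\Phi)^{-1}$. Subtracting $\Delta U=0$, we obtain
\begin{equation}\label{nonlinear}
\dv\big(r^{a-1}\cG(\theta,jV)\big)=0\quad\text{in }B_2\setminus P,\qquad\cG(\theta,jV):=r^{1-a}\big(D(U+r^{a-1}\xi)\,G-DU\big).
\end{equation}
Here $\cG$ is a rational function of $jV$ with coefficients smooth in $\theta$, its denominator is $\det D\Phi$, and $\cG(\theta,0)=0$. Let $\mathcal A(\theta)$ be its differential at $0$. For every pair $V$ of class $C^1$ outside $P$,
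\begin{equation}\label{linear}
\dv\big(r^{a-1}\mathcal A(\theta)jV\big)=\Delta W_V\qquad\text{in the sense of distributions outside }P.
\end{equation}
By density, it suffices to check this locally for smooth $V$. Let $\Phi_t=(z+tb,y)$ and $w_t=(U+tr^{a-1}\xi)\circ\Phi_t^{-1}$. Then $\dv(r^{a-1}\cG(\theta,t\,jV))=\det D\Phi_t\,(\Delta w_t)\circ\Phi_t$. Since $w_0=U$ and $\pa_tw_t|_{t=0}=W_V$, differentiating at $t=0$ gives \eqref{linear}.

\subsection{A Schauder estimate}

\begin{proposition}\label{prop: schauder}
If $V\in\cX$, $F\in\cY$ and $\Delta W_V=\dv(r^{a-1}F)$ outside $P$, then $\|V\|_\cX\le C[F]$.
\end{proposition}

\begin{proof}
Since $V$ vanishes outside $B_1$, we have $\|V\|_\cX\le C[jV]$. Suppose by contradiction that there are solutions with $[jV_n]=1$ and $[F_n]\to0$. The equation and the seminorms are invariant under
\[
V\mapsto s^{-1-\gamma}V((0,y)+s\,\cdot),\qquad F\mapsto s^{-\gamma}F((0,y)+s\,\cdot).
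\]
By (Y3), giving up the condition on the support, we may therefore assume that
\begin{equation}\label{nontrivial}
\|(jV_n)_{(1,0)}-(jV_n)_{(s_n,y_n)}\|\ge c>0,\qquad\text{with }\tfrac12\le s_n\le2,\ |y_n|\le1.
\end{equation}

By (Y2), as $s\to0$ the pairs $(V_n(s\,\cdot)-V_n(0))/s$ converge to a pair $V_n^0$ with $jV_n^0=(jV_n)^0$. Passing to the limit in the equation, written in the form \eqref{linear}, we see that $(V_n^0,F_n^0)$ is again a solution. We replace $V_n$ by $V_n-V_n(0)-V_n^0$, and $F_n$ by $F_n-F_n^0$. This changes $jV_n$ and $F_n$ by functions of $\theta$, so it preserves the seminorms and \eqref{nontrivial}. By (Y2), we now have
\[
V_n(0)=0,\qquad|jV_n(x)|\le C|x|^\gamma,\qquad F_n\to0\ \text{ in }C^{0,1/2}_{\loc}(\R^N\setminus P).
\]
A subsequence of $V_n$ converges locally uniformly to a pair $V=(b,\xi)$. The section $W_V$ is harmonic, and
\[
|b(0,y)|\le C|y|^{1+\gamma},\qquad|W_V(x)+b(0,y)\cdot\nabla_zU(z)|\le Cr^a|x|^\gamma.
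\]
Since $\gamma\le\sigma$, Theorem \ref{thm: liou} shows that $W_V$ is a sum of homogeneous sections of degrees $a-1$ and $a$. On the other hand, $W_V(sx)=O(s^{a+\gamma})$ as $s\to0$. Hence $W_V=0$. By the interior Schauder estimates, $W_{V_n}\to0$ in $C^{1,1/2}_{\loc}(\R^N\setminus P)$. The same is then true for $V_n$, which contradicts \eqref{nontrivial}.
\end{proof}

\subsection{Analyticity}
The following variant of the implicit function theorem does not require surjectivity, because the solutions are given in advance.

\begin{lemma}\label{lem: ift}
Let $X,Y$ be Banach spaces, and let $\cF$ be an analytic map from a neighborhood of $(0,0)\in\R^n\times X$ to $Y$. Suppose that $D_V\cF(0,0)$ is injective with closed range. Then there exists $\eps_1>0$ with the following property. If $V_t\in X$ is defined for $t$ near $0$, with $\|V_t\|<\eps_1$ and $\cF(t,V_t)=\cF(0,V_0)$, then $t\mapsto V_t$ is analytic near $0$.
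\end{lemma}

\begin{proof}
By continuity of $D_V\cF$, there are $c,\eps_1>0$ such that
\begin{equation}\label{lower}
\|\cF(t,V)-\cF(t,V')\|\ge c\|V-V'\|\qquad\text{for }|t|,\|V\|,\|V'\|<\eps_1.
\end{equation}
Thus $h(t):=V_t-V_0=O(|t|)$, and $L:=D_V\cF(0,V_0)$ has closed range $Y_1$ and a bounded inverse on $Y_1$. The equation reads $Lh=R(t,h)$, where $R$ is a convergent power series with $R(0,0)=0$ and $D_hR(0,0)=0$.

Suppose that $h=h_j+O(|t|^{j+1})$ for a polynomial $h_j$ of degree at most $j$, as is the case for $j=0$. Then
\[
Lh(t)=R(t,h_j(t))+O(|t|^{j+2})=Q(t)+O(|t|^{j+2}),
\]
where $Q$ is a polynomial of degree at most $j+1$. The projection of $Q$ onto $Y/Y_1$ is $O(|t|^{j+2})$, so it vanishes, and we can take $h_{j+1}=L^{-1}Q$. We obtain in this way a formal power series solving $h=L^{-1}R(t,h)$. Its coefficients satisfy the same recursive bounds as in the analytic implicit function theorem, so it converges near $0$ by the method of majorants. Its sum solves $Lh=R(t,h)$, and hence it coincides with $h$ by \eqref{lower}.
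\end{proof}

\begin{proposition}\label{prop: analytic}
If $\eps$ is small, then $f$ is real analytic near $0$, and $\nabla_yb$ is Lipschitz continuous in a neighborhood of the origin of $\R^N$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. For small $t\in\R^{N-2}$, let
\[
T_t(x):=x+\chi(x)(0,t),\qquad V_t:=(\eta V)\circ T_t.
\]
By Lemma \ref{lem: hodo} and (Y4), $\|V_t\|_\cX\le C\eps$. We have $j(\eta V)\circ T_t=\Theta_t\,jV_t$, where $\Theta_t$ multiplies the first two entries on the right by $(DT_t)^{-1}$.

For a smooth section $\psi$ of $E$, with compact support in $\R^N\setminus P$, set
\[
\Lambda(\psi):=\int r^{a-1}\cG(\theta,j(\eta V))\cdot D\psi.
\]
The section $\psi\circ T_t^{-1}-\psi$ is supported in $B_{1/2}\setminus P$. Thus, by \eqref{nonlinear} and a change of variables,
\begin{equation}\label{invariance}
\Lambda(\psi)=\Lambda(\psi\circ T_t^{-1})=\int r^{a-1}\Big(\det DT_t\ \cG(\theta,\Theta_t\,jV_t)\,(DT_t)^{-T}\Big)\cdot D\psi.
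\end{equation}
Let $\cY_0$ be the closed subspace of those $F\in\cY$ such that $\dv(r^{a-1}F)=0$ outside $P$. For small $t$ and $V'\in\cX$, let $\cF(t,V')$ be the class in $\cY/\cY_0$ of
\[
\det DT_t\ \cG(\theta,\Theta_t\,jV')\,(DT_t)^{-T}.
\]
By (Y1), $\cF$ is analytic near $(0,0)$, and it does not depend on $\eps$. By \eqref{linear} and Proposition \ref{prop: schauder}, $\|V'\|_\cX\le C\|D_V\cF(0,0)V'\|_{\cY/\cY_0}$. By \eqref{invariance}, $\cF(t,V_t)$ is independent of $t$. Hence Lemma \ref{lem: ift} shows that $t\mapsto V_t\in\cX$ is analytic near $0$.

On $B_{1/4}$ we have $V_t(z,y)=V(z,y+t)$. Evaluating at the origin, we find that $f(t)=b(0,t)$ is analytic. Differentiating at $t=0$, we find that each $\pa_{y_i}V$ agrees on $B_{1/4}$ with an element of $\cX$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: structure}]
Let $x_0\in\Reg$ and $a=\nu(x_0)$. Since the order is constant on $J$ near $x_0$, the reduced map satisfies $J=Z$ there. By \eqref{get pinched}, it is $(a,1/K)$-pinched near $x_0$. Proposition \ref{prop: analytic} gives ($ii$), and Corollary \ref{cor: decay} gives the first part of ($iii$).

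By Lemma \ref{lem: cyl}-($ii$), the free boundary of $U$ consists of finitely many half-hyperplanes, on each of which the relevant difference $U_i-U_j$ has non-zero gradient. By \eqref{boxes}, in each set $(f(y),y)+s\tilde A$ the free boundary of $\uu$ consists of one analytic graph close to each of them. These graphs fit together into hypersurfaces with boundary $J$. In that set, the normal differs by $O(s^\gamma)$ from the normal of the corresponding half-hyperplane of $U^{(f(y),y)}$, and its derivative is $O(s^{\gamma-1})$. Together with \eqref{holder}, this shows that the normal is $C^{0,\gamma}$ up to $J$, and completes ($iii$).

It remains to prove ($i$). Openness is clear, and the case $N=2$ follows from Proposition \ref{prop: known}-($iv$). Let $B$ be a ball which meets $J$, and choose a point of least order in $J\cap B$. In a smaller ball $B'$ around this point, its reduced map satisfies $J=Z$. By Corollary \ref{cor: persist} and \eqref{strat}, the points with a planar blow-up are dense in $J\cap B'$. By Lemma \ref{lem: cyl}-($iii$), among them there is a point $x_0$ of least frequency $a$. By density and upper semicontinuity, $\nu\ge a$ on the whole of $J\cap B'$. Now \eqref{get pinched} and Corollary \ref{cor: decay} give $\nu=a$ on $J$ near $x_0$. Hence $x_0\in\Reg\cap B$.
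\end{proof}

\section{Proof of Theorem \ref{thm: triple}}\label{sec: triple}

Passing to the reduced map, we assume that $k=3$ and $\uu(x_0)=0$. By Lemma \ref{lem: Y} and \eqref{get pinched}, $\uu$ is $(3/4,\delta)$-pinched near $x_0$.

\subsection{Reduction to three components}
We use the clean-up property of minimizers into trees, a consequence of \cite[Theorem 5.1]{GrSc}. Suppose that minimizers with values in $\Sigma_{l,2}$ converge uniformly near a point $\bar x$ to $(h^+,h^-,0,\dots,0)$, where $h$ is harmonic, $h(\bar x)=0$ and $\nabla h(\bar x)\ne0$. Then all their components except the first two eventually vanish in a fixed neighborhood of $\bar x$.

\begin{lemma}\label{lem: clean}
There exists $K_1$ with the following property. If $\vv$ has values in $\Sigma_{d,3}$, is normalized, and is $(3/4,1/K_1)$-pinched in $B_{K_1}$, then there is a set $I$ of three indices such that:
\begin{itemize}
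\item[($i$)] $\int_{S_1}v_i^2>3/10$ for $i\in I$;
\item[($ii$)] $v_i(x)=0$ whenever $i\notin I$, $x\in S_1$ and $\dist(x,Z(\vv))=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vv_n$ be counterexamples for $K_1=n$. By Lemmas \ref{lem: compact} and \ref{lem: Y}, we may assume that $\vv_n\to(c\YY,0,\dots,0)$. Then ($i$) holds for large $n$ with $I=\{1,2,3\}$, so ($ii$) fails at some points $x_n\to\bar x$. Since every point of $P$ is a limit of zeros of $\vv_n$, we have $\bar x\notin P$. If two components of $\YY$ are positive at $\bar x$, the constraint forces all the other components of $\vv_n$ to vanish near $\bar x$. If only one is positive, the remaining components of $\vv_n$ minimize with values in $\Sigma_{d-1,2}$ near $\bar x$, and the clean-up property applies. In both cases we reach a contradiction.
\end{proof}

Let $\delta\le1/K_1$. For $x\in Z$ near $x_0$ and $\rho\le\rho_0$ small, the lemma applied to $\uu_{x,\rho}$ gives a set $I(x,\rho)$. This set is determined by ($i$), and it is locally constant in $(x,\rho)$. Hence $I(x,\rho)=I(x,\rho_0)=I(x_0,\rho_0)$ for $x$ close to $x_0$. Given $x'\notin Z$ near $x_0$, we apply ($ii$) with $x$ a nearest point of $Z$ and $\rho=|x-x'|$. It follows that only the three components in $I(x_0,\rho_0)$ can be non-zero near $x_0$.

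We may thus assume that $d=k=3$. Taking also $\delta\le1/K$, Corollary \ref{cor: decay} and Proposition \ref{prop: analytic} show that, near $x_0$, the set $J$ is an analytic manifold of dimension $N-2$ on which $\nu\equiv3/4$.

\subsection{Optimal regularity of the interfaces}
Write $\uu=\YY\circ g$, with $g$ continuous. In the charts of $\Sigma^\circ_{3,3}$, the point $\YY(\zeta)$ is represented by a branch of $\zeta^{3/4}$, up to an orthogonal map. So $g^{3/4}$ is a multivalued harmonic function outside $J$.

We use the setting of Section \ref{sec: structure}. By Lemma \ref{lem: Y}, after multiplying $\uu$ by a constant, we may assume that $U=\YY$. Now $E^\perp=\{0\}$, and \eqref{hodo} reads $g(z+b(z,y),y)=z$. Therefore $\tilde g(z,y):=g(z+f(y),y)$ is the inverse, with respect to $z$, of
\[
\Psi(z,y):=z+b(z,y)-b(0,y).
\]
By Lemma \ref{lem: hodo} and Proposition \ref{prop: analytic}, near the origin
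\[
|D_z\Psi-\mathrm{Id}|\le C\eps,\qquad|D^2\Psi|\le C/r,\qquad|\nabla_y\Psi|\le Cr,\qquad|\nabla\nabla_y\Psi|\le C.
\]
Thus $(D_z\Psi)^{-1}\nabla_y\Psi$ is Lipschitz continuous and $O(r)$. Since $-\nabla_y\tilde g$ is this function evaluated at $(\tilde g,y)$, we deduce that
\begin{equation}\label{tilde g}
r/2\le|\tilde g|\le2r,\qquad|D_z\tilde g-\mathrm{Id}|\le C\eps,\qquad|\nabla_y\tilde g|\le Cr,\qquad|\nabla\nabla_y\tilde g|\le C.
\end{equation}
The function $w:=\tilde g^{3/4}$ solves $\Delta_zw+\sum_i(\pa_{y_i}-\pa_{y_i}f\cdot\nabla_z)^2w=0$ outside $P$. By \eqref{tilde g}, both $\nabla_zw$ and $\nabla\nabla_yw$ are $O(r^{-1/4})$. Hence
\[
\Delta_zw+\sum_i(\pa_{y_i}f(y)\cdot\nabla_z)^2w=O(r^{-1/4}).
\]

We now fix $y$; all the estimates will be uniform in $y$. The operator on the left has constant coefficients, and it becomes the Laplacian after a linear change of the variable $z$ close to the identity. Keeping the same notation, in a disc of fixed radius we have
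\[
|\Delta w|\le Cr^{-1/4},\qquad C^{-1}r^{3/4}\le|w|\le Cr^{3/4},\qquad w=\sum_{\mu\in3/4+\mathbb Z}w_\mu(r)e^{i\mu\theta}.
\]
Each coefficient solves $w_\mu''+w_\mu'/r-\mu^2w_\mu/r^2=O(r^{-1/4})$. Variation of constants, together with $w_\mu=O(r^{3/4})$, gives
\[
w_{-1/4}=O(r^{7/4}),\qquad w_{3/4}=\kappa r^{3/4}+O(r^{7/4})
\]
for some $\kappa\in\CC$. All the other modes have $|\mu|\ge5/4$. The $L^2(d\theta)$ norm $n(r)$ of their sum tends to $0$ with $r$, and where it is positive it satisfies
\[
n''+\frac{n'}r-\frac{25}{16}\,\frac n{r^2}\ge-Cr^{-1/4}.
\]
Comparison with $C_1r^{5/4}-C_2r^{7/4}$, for suitable $C_1,C_2>0$, yields $n\le Cr^{5/4}$. By the interior $W^{2,p}$ estimates on the annuli $D_s=\{s\le r\le2s\}$, the remainder $R:=w-\kappa z^{3/4}$ satisfies
\[
\sup_{D_s}|R|+s\sup_{D_s}|\nabla R|+s^{3/2}[\nabla R]_{C^{0,1/2}(D_s)}\le Cs^{5/4}.
\]
In particular $|\kappa|\ge C^{-1}$. It follows that
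\[
\tilde g=\kappa^{4/3}z\Big(1+\frac R{\kappa z^{3/4}}\Big)^{4/3}=\kappa^{4/3}z+\tilde R,\qquad\text{with }|\nabla\tilde R|\le Cr^{1/2},\quad[\nabla\tilde R]_{C^{0,1/2}(D_s)}\le C.
\]
So $D_z\tilde g(\cdot,y)$ is $C^{0,1/2}$ across $z=0$, uniformly in $y$. By \eqref{tilde g}, $D_z\tilde g$ is Lipschitz in $y$ and $\nabla_y\tilde g$ is Lipschitz in all the variables. Hence $\tilde g$ is a submersion of class $C^{1,1/2}$, and so is $g$.

The free boundary is the preimage under $g$ of three rays from the origin. It is therefore the union of three $C^{1,1/2}$ hypersurfaces with boundary $J$. At $x\in J$, their tangent half-hyperplanes form the free boundary of the blow-up $U^x=\YY\circ Dg(x)$. By Lemma \ref{lem: Y} they meet at $120^\circ$, and the proof is complete.\qed

\section{Proof of Proposition \ref{prop: sharp}}\label{sec: sharp}

Let $N=2$ and $d=k=3$. The map $\YY(\zeta)\mapsto\zeta|\zeta|^{-1/4}$ is bi-Lipschitz from $\Sigma_{3,3}$ onto $\CC$, and it multiplies areas by $4/3$. For a complex function $w$ we have $|\nabla w|^2=2\det Dw+4|\pa_{\bar z}w|^2$. Hence every $\uu=\YY\circ g\in H^1(B_1,\Sigma_{3,3})$ satisfies
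\begin{equation}\label{calibration}
\int_{B_1}|\nabla\uu|^2=\frac32\int_{B_1}\det D\big(g|g|^{-1/4}\big)+4\int_{\{g\ne0\}}|\pa_{\bar z}g^{3/4}|^2.
\end{equation}
The first term on the right depends only on the trace of $\uu$.

\begin{remark}\label{rem: hol}
If $F\not\equiv0$ is holomorphic on $\CC^n$, then $|\nabla(\YY\circ F)|^2$ is a multiple of $\Delta|F|^{3/2}$, so it is locally integrable. Applying \eqref{calibration} on almost every complex line parallel to a coordinate axis, we see that $\YY\circ F$ is a minimizer.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
The map in the statement is $\YY\circ g_\eps$, where $g_\eps:=z(1+\eps r^{1/2}e^{-2i\theta})^{4/3}$. By \cite[Theorem 1.2 and Remark 1.4]{ST1}, there are minimizers $\uu_\eps$ with the same trace as $\YY\circ g_\eps$, uniformly bounded in $C^{0,\alpha}(\overline{B_1})$ for some $\alpha>0$. We show that $\uu_\eps=\YY\circ g_\eps$ for small $\eps$.

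Any uniform limit $\YY\circ g$ of $\uu_\eps$, as $\eps\to0$, has the same trace as $\YY$ and no larger energy. By \eqref{calibration}, the continuous function $g$ is holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic in $B_1$, and so $g(z)=z$. Thus $\uu_\eps\to\YY$ uniformly in $\overline{B_1}$, and strongly in $H^1_{\loc}(B_1)$.

Consequently, $Z(\uu_\eps)$ is non-empty by Corollary \ref{cor: persist}, it shrinks to the origin, and $\uu_\eps$ is $(3/4,o(1))$-pinched in $B_{1/2}$. For small $\eps$ it consists of a single point $p=p_\eps$. Otherwise, rescaling at the distance between two zeros, we would contradict Lemma \ref{lem: compact}.

Let $M(z)=(z+p)/(1+\bar pz)$, and write $\uu_\eps\circ M=\YY(w^{4/3})$. Then $w$ is harmonic in the punctured disc, with monodromy $e^{3\pi i/2}$, and $w=O(r^{3/4})$ because $\nu(p)\ge3/4$. Therefore
\[
w=\sum_{\mu\in3/4+\mathbb Z}c_\mu r^{|\mu|}e^{i\mu\theta},\qquad c_{-1/4}=0.
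\]
On the unit circle $M(e^{i\theta})=e^{i\vartheta}$, with $\vartheta=\theta+2\,\mathrm{Im}(pe^{-i\theta})+O(|p|^2)$, and $w=e^{3i\vartheta/4}+\eps e^{-5i\vartheta/4}$. Expanding in $p$, we find
\[
0=c_{-1/4}=\tfrac34p+O(|p|^2+\eps|p|).
\]
Hence $p=0$ for small $\eps$, and then $w=z^{3/4}+\eps\bar z^{5/4}$, as claimed.

The interface on which $u_2=u_3=0$ is $\{\arg w=\pi/2\}$. Since $\arg w=\frac34\theta-\eps r^{1/2}\sin2\theta+O(r)$, it is given by
\[
\theta=\frac{2\pi}3-\frac{2\eps}{\sqrt3}\,r^{1/2}+O(r).
\]
Its distance from its tangent ray at the origin is comparable to $r^{3/2}$. So it is not $C^{1,\alpha}$ up to the origin, for any $\alpha>1/2$.
\end{proof}

\end{document}
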